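\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Transitively anonymous election rules with more than three candidates are Borda, except for four candidates and five voters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Maskin \cite{maskin} relaxed Arrow's \cite{arrow} IIA condition to the MIIA condition, which the Borda rule satisfies. Gendler \cite{source} proved that with $k\ge4$ candidates and $n<\infty$ voters, every neutral and anonymous election rule satisfying MIIA is an unweighted Borda rule. He left open the case of transitive anonymity, where the rule need only be invariant under some transitive group of permutations of the voters.

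We settle this case for all $k\ge 4$ and all $n$: the conclusion holds if and only if $(k,n)\ne(4,5)$. The proof needs no symmetry group, only that the voters have equal influence in a counting sense. For four candidates and five voters we construct a non-Borda rule from the colouring of $K_5$ with no monochromatic triangle.
\end{abstract}

\section{Introduction}

Our setting is the finite one of \cite{source}. There is a set $V$ of $n\geq1$ voters and a set $C=\{c_1,\dots,c_k\}$ of $k\ge4$ candidates. A ballot is a bijection $r:C\to\{0,\dots,k-1\}$, with larger values for preferred candidates, and an election $e$ assigns a ballot to each voter. A Social Welfare Function (SWF) $F$ assigns a weak ordering of $C$ to every election. In particular, the unrestricted domain condition U is always in force.

Write $D_k=\{\pm1,\dots,\pm(k-1)\}$. The relative election between $c_i$ and $c_j$ is the vector $\pi_{i,j}(e)\in D_k^V$ with entries $e(v)(c_i)-e(v)(c_j)$. We record a win, tie or loss for $c_i$ against $c_j$ as $1$, $0$ or $-1$ respectively.

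The \emph{margin} of $a\in D_k^V$ is $\Sigma a=\sum_v a(v)$. We call $a$ \emph{balanced} if its margin is zero, and \emph{small} if all its entries are $\pm1$ or $\pm2$. Its \emph{even set} and \emph{odd set} consist of the voters with even and odd entries. Exponents in a vector denote repeated entries, $\one_A$ is the indicator of $A$, and $(x)_j=x(x-1)\cdots(x-j+1)$.

\section{Conditions on SWFs}

\begin{defn}[Modified IIA - MIIA]
A SWF satisfies MIIA if, for all $i\neq j$, the result of $c_i$ against $c_j$ is a function of $\pi_{i,j}(e)$.
\end{defn}

\begin{defn}[Neutrality - N]
A SWF is neutral if relabelling the candidates in every ballot relabels the result in the same way.
\end{defn}

\begin{defn}[Consistency]
A triple of elements of $\{1,0,-1\}$ is consistent if it is $(0,0,0)$ or contains both $1$ and $-1$. A function $f:D_k^V\to\{1,0,-1\}$ is consistent if $f(-a)=-f(a)$ for all $a$, and $(f(a),f(b),f(c))$ is consistent whenever $a+b+c=0$.
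\end{defn}

The following reduction comes from \cite{paper1,source}.

\begin{lem}\label{reduction}
The SWFs satisfying MIIA and N correspond exactly to the consistent functions $f$, the result of $c_i$ against $c_j$ being $f(\pi_{i,j}(e))$.
\end{lem}

\begin{proof}
By neutrality, one function $f$ serves all ordered pairs of candidates, and reversing a pair shows that $f(-a)=-f(a)$. Pairwise results form a weak ordering exactly when the results around each triangle of candidates are consistent. The three relative elections around a triangle sum to zero. Conversely, suppose that $a,b,c\in D_k^V$ sum to zero. For each $v$, the integers $0$, $-a(v)$ and $c(v)$ are distinct and differ by at most $k-1$, so after a translation they are the positions of $c_1,c_2,c_3$ in a ballot. Hence every such triple occurs.
\end{proof}

We call $f$ the relative SWF, and call $a$ a \emph{tie} if $f(a)=0$. The remaining conditions can be stated in terms of $f$.

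\begin{defn}[Anonymity - A, Transitive Anonymity - TA]
A SWF is anonymous if $f$ is invariant under all permutations of $V$. It is transitively anonymous if $f$ is invariant under some transitive group of permutations of $V$.
\end{defn}

Condition TA was introduced to the study of MIIA in \cite{paper2}. It allows, for example, elections held in constituencies of equal size. For two candidates, such rules are called equitable in \cite{equitable}. We will only use the following numerical consequence of TA.

\begin{defn}[Equal Influence - EI]
A SWF satisfies EI if, for all $a_0\in D_k^V$, $d\in D_k$ and $X\in\{1,0,-1\}$, the number of rearrangements $a$ of $a_0$ with $a(v)=d$ and $f(a)=X$ does not depend on the voter $v$.
\end{defn}

In other words, once the tally is known, learning one voter's vote says the same thing about the result whichever voter it is. Clearly A implies TA, and TA implies EI. A different equal-influence condition, for two candidates, is compared with transitive symmetry in \cite{bhatnagar}.

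\begin{defn}[Pareto - P, Positive Responsiveness - PR]
A SWF satisfies P if $f(a)=1$ whenever all entries of $a$ are positive. It satisfies PR if $f(a)\ge f(b)$ whenever $a(v)\ge b(v)$ for all $v$.
\end{defn}

\begin{defn}[Unweighted Borda rules]
The unweighted Borda rules are given by $f(a)=w\sgn(\Sigma a)$. They are the positive rule ($w=1$), the negative rule ($w=-1$) and the tie rule ($w=0$).
\end{defn}

\section{Tools for evaluating relative SWFs}

We use the following consequences of consistency without further comment. Suppose that $a$, $b$ and $a+b$ lie in $D_k^V$.
\begin{itemize}
\item If $f(a),f(b)\ge0$, then $f(a+b)\ge0$, with equality exactly when $a$ and $b$ are both ties. The same holds with the signs reversed.
\item If $b$ is a tie, then $f(a+b)=f(a)$.
\item If $a+b$ is a tie, then $f(b)=-f(a)$.
\end{itemize}
The last of these gives our basic way of finding new ties.

\begin{lem}\label{oddcycle}
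If the sum of each two consecutive terms in a cyclic sequence of odd length is a tie, then every term is a tie.
\end{lem}

We also need some standard spectral facts; see \cite{filmus}. For $2s\le N$, the space of real functions on the $s$-subsets of an $N$-set is an orthogonal sum $H_0\oplus\dots\oplus H_s$. Here $H_j$ is spanned by the functions
\[
g(A)=\prod_{i=1}^j\bigl(\one_A(u_i)-\one_A(v_i)\bigr),\qquad u_1,v_1,\dots,u_j,v_j\text{ distinct}.
\]
The average of this product over the $s$-sets disjoint from a set $B$ is $(-1)^j(s)_j\,g(B)/(N-|B|)_j$. So if $(A,A',B)$ is a uniformly random partition with sizes $(s,s,N-2s)$, then for $g\in H_j$ we have
\begin{equation}\label{eq:eigen}
\E[g(A')\mid A]=(-1)^jr_j(s)\,g(A),\qquad
\E\bigl[\E[g(A)\mid B]\bigm| A\bigr]=\sigma_j(s)\,g(A),
\end{equation}
where
\[
r_j(s)=\frac{(s)_j}{(N-s)_j},\qquad
\sigma_j(s)=\frac{(s)_j\,(N-2s)_j}{(2s)_j\,(N-s)_j}.
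\]
Both sequences are non-increasing in $j$, and $r_j\le r_1^j$ and $\sigma_j\le\sigma_1^j$. The next lemma is the usual argument for Hoffman's bound.

\begin{lem}\label{hoffman}
Let random vectors $a,a'$ be generated as follows. After a preliminary random choice, we draw one or more independent pairs $(A,A')$. Each is a uniformly random pair of disjoint $s$-subsets of an $N$-set, for some $s,N$ with $s/(N-s)\le\gamma\le1$. Then $a$ is built from the unprimed sets and $a'$ from the primed sets, by independent runs of the same random procedure. If $a$ has a property with probability $p$, then $a$ and $a'$ both have it with probability at least $p^2-\gamma p(1-p)$.
\end{lem}

\begin{proof}
First fix the preliminary choice, and let $u$ be the probability of the property given the unprimed sets. By (\ref{eq:eigen}), the operator that averages over the primed sets has all its eigenvalues at least $-\gamma$. The probability for both vectors is therefore at least $(\E u)^2-\gamma\Var u$. Since $0\le u\le1$, this is at least $(1+\gamma)(\E u)^2-\gamma\E u$. Now average over the preliminary choice, using convexity.
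\end{proof}

\section{Summary of results}

\begin{thm}\label{main}
Let $k\ge4$ and $n\ge1$, with $(k,n)\ne(4,5)$. Every SWF satisfying U, MIIA, N and EI is an unweighted Borda rule. In particular, this holds for every SWF satisfying U, MIIA, N and TA.
\end{thm}

\begin{thm}\label{pentagon}
For $k=4$ and $n=5$ there is a SWF satisfying U, MIIA, N, TA, P and PR which never produces a tie. It is not a Borda rule, even if the voters may be given arbitrary weights.
\end{thm}

\begin{cor}
Let $k\ge4$. The positive unweighted Borda rule is the only SWF satisfying U, MIIA, N, TA and P if and only if $(k,n)\neq(4,5)$.
\end{cor}

The finite case of the main result of \cite{source} is the conclusion of Theorem \ref{main} under condition A, where there is no exception. That paper defers condition TA to later work. The hypothesis $k\ge4$ is needed: for three candidates there are non-Borda rules even under A \cite{paper1}, and there are further ones under TA \cite{paper2}. We do not classify the rules that exist when $(k,n)=(4,5)$, and we do not consider infinite electorates.

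Theorem \ref{pentagon} is proved in section \ref{sec:pentagon}. The main difficulty in Theorem \ref{main} is to find any ties at all, since the arguments of \cite{source} find them by permuting voters freely. We do this in section \ref{sec:ties}. For odd $n$ the method descends from Kalai's \cite{kalai} proof of Arrow's theorem, which Gendler \cite{paper2} adapted to Condorcet cycle elections using a random partition of the voters. Our new ingredients are that a fourth candidate leaves room for two independent partitions, and a second estimate which contradicts the first unless an entire family of vectors ties. In section \ref{sec:borda} we deduce the theorem from this family of ties. The last stage splits vectors into simpler ones, in the manner of the transitive election tables of \cite{source}.

\section{Four candidates and five voters}\label{sec:pentagon}

\begin{proof}[Proof of Theorem \ref{pentagon}]
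Let $V=\mathbb Z/5\mathbb Z$. For $u\ne v$, put $\kappa(u,v)=1$ if $u-v=\pm1$, and $\kappa(u,v)=-1$ otherwise. This colouring has no monochromatic triangle. The \emph{residue} of an odd integer is the element of $\{1,-1\}$ congruent to it modulo $4$.

If $\Sigma a\neq0$, set $f(a)=\sgn(\Sigma a)$. A balanced vector $a\in D_4^V$ has one or three even entries, so the residues of its odd entries sum to $2$ modulo $4$. We define $f(a)$ as follows.
\begin{itemize}
\item If $a$ has two odd entries, at $u$ and $v$, they have the same residue $\eta$. Set $f(a)=\eta\,\kappa(u,v)$.
\item If $a$ has one even entry, at $u$, then three odd entries have a common residue $\eta$ and the fourth, at $v$, has residue $-\eta$. Again set $f(a)=\eta\,\kappa(u,v)$.
\end{itemize}
Then $f$ is never zero, $f(-a)=-f(a)$, and $f$ is invariant under rotations of $V$.

Suppose that $a+b+c=0$. If some margin is non-zero, then one is positive and one is negative, and the results are consistent. So let all three vectors be balanced. At each voter exactly one of the three entries is even, and the other two have a common residue. The three even sets therefore partition $V$, with sizes $1,1,3$. Say that $a$ is even at $u$, $b$ is even at $v$, and $c$ is odd at $u$ and $v$. After negating all three vectors if necessary, the residues at $u$ and $v$ are $1$, so $f(c)=\kappa(u,v)$.

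Since $a$ is balanced, either one or all of the other three voters have residue $-1$. If only the voter $z$ does, then $f(a)=\kappa(u,z)$ and $f(b)=\kappa(v,z)$, and the three results are the colours of a triangle. If all three do, then $f(a)=f(b)=-\kappa(u,v)$. In both cases the results are not all equal. So $f$ is consistent, and it defines a SWF by Lemma \ref{reduction}.

Conditions P and PR hold because $f$ agrees with $\sgn(\Sigma a)$ at non-zero margins, and raising an entry strictly raises the margin. Finally, the five rotations of a balanced vector have the same non-zero result and sum to the zero vector. So $f$ is not the sign of any linear form.
\end{proof}

\section{A first family of ties}\label{sec:ties}

For the rest of the paper, $f$ is consistent and satisfies EI. Put
\[
\ell=\begin{cases}0& n\text{ even},\\ 1& n\equiv3\pmod 4,\\ 3& n\equiv1\pmod4.\end{cases}
\]
Let $\Y$ be the set of balanced vectors in $D_4^V$ with exactly $2\ell$ odd entries, each equal to $3$ or $-1$. Note that $n\ge3\ell$ unless $n$ is $1$ or $5$.

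\begin{thm}\label{firstties}
If $n\notin\{1,5\}$, then every vector in $\Y$ is a tie.
\end{thm}

\subsection{An even number of voters}

This case uses an exchange argument of a kind familiar from the theory of weighted voting games \cite{tz}.

\begin{lem}\label{fourterm}
Let $a_1,\dots,a_4\in\{\pm1\}^V$ sum to zero, with $f(a_i)\ge0$ for each $i$. Then all four are ties.
\end{lem}

\begin{proof}
We have $f(2a_i)=f(a_i)$. Adding $2a_2$, $2a_3$ and $2a_4$ in turn to $a_1$ gives $a_1+2a_2$, $-a_1-2a_4$ and $-a_1$, which all lie in $D_4^V$. If some $f(a_i)$ were positive we would get $f(-a_1)>0$, contradicting $f(a_1)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{firstties} for $n$ even]
Fix distinct voters $u,v$. Let $a$ range over the balanced vectors in $\{\pm1\}^V$ with $a(u)=1$ and $a(v)=-1$, and let $a^*$ be $a$ with these two entries exchanged. We cannot have both $f(a)>f(a^*)$ and $f(b)<f(b^*)$, by Lemma \ref{fourterm} applied to $a,-a^*,b^*,-b$. But EI gives $\sum_a(f(a)-f(a^*))=0$. Hence $f(a)=f(a^*)$ for all $a$.

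It follows that $f$ is constant on the balanced vectors in $\{\pm1\}^V$. This set is closed under negation, so the constant is zero. The vectors in $\Y$ are the doubles of these vectors.
\end{proof}

\subsection{An odd number of voters}

Let $n\notin\{1,5\}$ be odd, and define the integers $m=(n+\ell)/4$ and $t=(n-\ell)/2=n-2m$. For $I,J\subseteq V$ put
\[
x(I,J)=4\cdot\one_J-\one_I-\one_V.
\]
This is a bijection from pairs of subsets of $V$ to $\{3,2,-1,-2\}^V$. The even set of $x(I,J)$ is $I$, and the vector is balanced exactly when $4|J|=n+|I|$.

Choose independent, uniformly random partitions $(I_1,I_2,I_3)$ and $(J_1,J_2,J_3)$ of $V$, with sizes $(\ell,\ell,n-2\ell)$ and $(m,m,t)$. The three vectors $x(I_i,J_i)$ are balanced and sum to zero, and the third is uniformly distributed on $\Y$. Call their results $Z$, $Z'$ and $Y$, and let $S$ be the probability that these are not all zero. We must show that $S=0$. Every consistent triple other than $(0,0,0)$ has $ZZ'+YZ+YZ'=-1$, so
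\begin{equation}\label{eq:kalai}
-S=\E[ZZ']+2\E[YZ].
\end{equation}

Write $Z=\sum Z_{i,j}$, where $Z_{i,j}\in H_i\otimes H_j$ as a function of $(I_1,J_1)$, for $0\le i\le \ell$ and $0\le j\le m$. By EI, neither $\E[Z\one_{I_1}(v)]$ nor $\E[Z\one_{J_1}(v)]$ depends on $v$. Hence $Z_{1,0}=Z_{0,1}=0$. Taking $N=n$ in (\ref{eq:eigen}), put
\[
\rho_{i,j}=(-1)^{i+j}r_i(\ell)r_j(m),\qquad \sigma_{i,j}=\sigma_i(\ell)\sigma_j(m).
\]
With $\mu=\E Z$ and $\phi=\E[Z\mid I_3,J_3]$, we then have
\begin{equation}\label{eq:expand}
\E[ZZ']=\mu^2+\sum_{i+j\ge2}\rho_{i,j}\E Z_{i,j}^2,\qquad
\Var\phi=\sum_{i+j\ge2}\sigma_{i,j}\E Z_{i,j}^2.
\end{equation}

Suppose first that $n$ is $3$ or $9$. Then all six parts have size $n/3$, so $\E[YZ]=\E[ZZ']$, and $\rho_{i,j}\ge-1/8$ whenever $i+j\ge2$. Since $\E Z^2\le S$, equation (\ref{eq:kalai}) gives $-S\ge-3S/8$, and so $S=0$.

We may now assume that $\ell=1$ and $n\ge7$, or that $\ell=3$ and $n\ge13$. Define
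\[
\lambda=\frac{n-3}{3n-1}\quad(\ell=1),\qquad
\lambda=\frac{2(n^2-13n+27)}{5(n-3)(n-4)}\quad(\ell=3).
\]
Then $1/5\le\lambda<2/5$, except that $\lambda=3/25$ when $n=13$.

\begin{lem}\label{eigenbound}
We have $2\sigma_{i,j}-\rho_{i,j}\le\lambda$ whenever $i+j\ge2$.
\end{lem}

\begin{proof}
In our range $r_1(\ell)\le3/10$, $r_1(m)\le4/9$ and $\sigma_1(m)\le1/3$. Also $\sigma_i(\ell)\le(\ell)_i/(2\ell)_i$, which is $1/2$, $1/5$, $1/20$ for $i=1,2,3$.

At $(0,2)$ we have $\sigma_2(m)\le r_2(m)$, because $n-2m\le2m$. So the value is at most $\sigma_2(m)\le1/9<\lambda$. At $(2,0)$, which only occurs for $\ell=3$, the value is exactly $\lambda$. At $(1,1)$ it is
\[
\frac{n^2-4\ell n+\ell^2}{(n-\ell)(3n-\ell)}.
\]
For $\ell=1$ this is less than $\lambda$, as $n^2-4n+1<(n-1)(n-3)$. For $\ell=3$ the required inequality rearranges to $n^3-4n^2-45n+18\ge0$, which is true.

For $i+j\ge3$ we bound $2\sigma_{i,j}+|\rho_{i,j}|$, which is non-increasing in each index. At $(0,3)$, $(1,2)$, $(2,1)$ and $(3,0)$ it is at most
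\[
\tfrac2{27}+\tfrac{64}{729},\qquad \tfrac19+\tfrac8{135},\qquad
\tfrac2{15}+\tfrac1{25},\qquad \tfrac1{10}+\tfrac{27}{1000}
\]
respectively. Each is less than $1/5$, which suffices unless $n=13$. In that case $m=4$, and the exact values are
\[
\begin{array}{c|cccc}
j&r_j(3)&\sigma_j(3)&r_j(4)&\sigma_j(4)\\\hline
1&3/10&7/20&4/9&5/18\\
2&1/15&7/75&1/6&5/84\\
3&1/120&7/480&1/21&5/588
\end{array}
\]
These make each of the four quantities less than $1/10$.
\end{proof}

We first show that if $S>0$, then most of $\Y$ has the same strict result.

\begin{lem}\label{upper}
If $S>0$ then, after replacing $f$ by $-f$ if necessary, $\Prob(Y\ge0)\le\lambda^2$.
\end{lem}

\begin{proof}
Let $\nu=\E Y$. We have $\E[YZ]=\mu\nu+\Cov(Y,\phi)$, and $2\Cov(Y,\phi)\ge-\frac12\Var Y-2\Var\phi$. Also $\E Y^2$ and $\E Z^2$ are at most $S$. So (\ref{eq:kalai}), (\ref{eq:expand}) and Lemma \ref{eigenbound} give
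\[
-S\ \ge\ \mu^2+2\mu\nu-\lambda(S-\mu^2)-\tfrac12(S-\nu^2)
\ \ge\ -\frac{\nu^2}{1+\lambda}+\frac{\nu^2}2-\Bigl(\lambda+\frac12\Bigr)S.
\]
Rearranging,
\begin{equation}\label{eq:mean}
\nu^2\ \ge\ \Bigl(1-\frac{2\lambda^2}{1-\lambda}\Bigr)S\ \ge\ (1-2\lambda^2)^2S.
\end{equation}
The last step uses $2(1-\lambda)(1-\lambda^2)\ge1$, which holds for $0\le\lambda\le2/5$. Thus $\nu\neq0$, and we choose the sign of $f$ so that $\nu<0$. Since $S\ge|\nu|$, we get
\[
\Prob(Y<0)\ge|\nu|\ge(1-2\lambda^2)^2>\lambda^2.
\]

Now break the ties: replace $Z$ and $Z'$ by $-1$ where they vanish, and $Y$ by $1$ where it vanishes. The new triple is always consistent. The components $Z_{1,0}$ and $Z_{0,1}$ still vanish, because EI applies to each result separately. So (\ref{eq:mean}) holds for the new variables, with $S=1$. In terms of the original $Y$, it says that one of $\Prob(Y<0)$ and $\Prob(Y\ge0)$ is at most $\lambda^2$. We have excluded the first.
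\end{proof}

The next lemma applies to both $f$ and $-f$. Together with Lemma \ref{upper} it gives $S=0$, and so completes the proof of Theorem \ref{firstties}. The idea is to find a family of vectors whose pairwise sums can land in either $\Y$ or $-\Y$.

\begin{lem}\label{lower}
For every consistent $f$ we have $\Prob(Y\ge0)>\lambda^2$.
\end{lem}

\begin{proof}
Let $\Y_h$ be the set of vectors in $\Y$ with exactly $h$ entries equal to $3$. It consists of the rearrangements of a single vector, and its share of $\Y$ is
\[
w_h=\binom{2\ell}{h}\frac{(t)_h\,(t+\ell)_{2\ell-h}}{(n)_{2\ell}}.
\]
Let $\varepsilon_h$ be the proportion of $\Y_h$ on which $f\ge0$, so that $\Prob(Y\ge0)=\sum_h w_h\varepsilon_h$.

We will define a random vector $a$, and write $p=\Prob(f(a)\ge0)$ and $q=1-p$. We then couple two copies $a,a'$ in two ways. In the first, $-(a+a')\in\Y$, and this vector has $f\geq0$ if $f(a),f(a')<0$. In the second, $a+a'\in\Y$, and this vector has $f\ge0$ if $f(a),f(a')\ge0$. Both couplings are invariant under all permutations of $V$. So, conditional on $h$, the resulting vector is uniform on $\Y_h$.

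\emph{The case $\ell=1$.} Let $a$ be a random rearrangement of $(2,1^{t-1},(-1)^{t+1})$. In the first coupling, $a$ and $a'$ have their entries $1$ in the same places, and have their entries $2$ at distinct places among the other $t+2$. Then $-(a+a')\in\Y_0$. In the second, they have their entries $-1$ in the same places, and have their entries $2$ at distinct places among the other $t$. Then $a+a'\in\Y_2$. Lemma \ref{hoffman} gives
\[
\varepsilon_0\ge q^2-\frac{pq}{t+1},\qquad \varepsilon_2\ge p^2-\frac{pq}{t-1}.
\]
Here $w_0=(t+1)/(2n)$ and $w_2=(t-1)/(2n)$. Minimising over $p+q=1$, we find
\[
\Prob(Y\ge0)\ge\frac{(t-1)p^2+(t+1)q^2-2pq}{2n}
\ge\frac{t^2-2}{4n(t+1)}=\frac{n^2-2n-7}{8n(n+1)}\ge\frac{n-4}{8n}.
\]
This exceeds $\lambda^2$, because $(n-4)(3n-1)^2-8n(n-3)^2=n^3+6n^2-47n-4>0$.

\emph{The case $\ell=3$.} Choose $\theta\in(0,1)$ with $\theta(1-\theta)=1/5$. A random \emph{head} is $(2,2,-2,-1)$ with probability $\theta$, and $(2,-2,-2,3)$ otherwise. Let $a$ be a random rearrangement of a head together with $t-1$ entries $1$ and $t$ entries $-1$. In both couplings the two heads are chosen and arranged independently.

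In the first coupling, $a$ and $a'$ have their entries $1$ in the same places. Their heads occupy disjoint $4$-subsets of the other $t+4$ places. Then $-(a+a')\in\Y_h$, where $h$ counts the entries $-2$ in the two heads. By Lemma \ref{hoffman},
\[
\theta^2\varepsilon_2+2\theta(1-\theta)\varepsilon_3+(1-\theta)^2\varepsilon_4\ \ge\ q^2-\frac4t\,pq.
\]
In the second coupling, choose a set $B$ of $t+2$ voters. The first three entries of the two heads occupy disjoint $3$-subsets of $B$, and their last entries occupy distinct places among the $t+1$ outside $B$. All remaining entries are $1$ inside $B$ and $-1$ outside it. Then $a+a'\in\Y_h$, where $h$ counts the entries $2$ in the two heads. Since $1/t\le3/(t-1)$, Lemma \ref{hoffman} gives
\[
(1-\theta)^2\varepsilon_2+2\theta(1-\theta)\varepsilon_3+\theta^2\varepsilon_4\ \ge\ p^2-\frac3{t-1}\,pq.
\]
Adding these and using $pq\le1/4$, we obtain
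\[
\frac35(\varepsilon_2+\varepsilon_4)+\frac45\varepsilon_3\ \ge\ \frac12-\frac1t-\frac3{4(t-1)}.
\]
The formula for $w_h$ shows that $w_2\ge w_4$ and $w_3\ge\frac43w_4$. Hence
\[
\Prob(Y\ge0)\ \ge\ L:=\frac53\,w_4\Bigl(\frac12-\frac1t-\frac3{4(t-1)}\Bigr).
\]
It remains to check that $L>\lambda^2$ for each odd $t\ge5$. The first four cases are
\[
\begin{array}{c|cccc}
t&5&7&9&11\\\hline
w_4&35/429&225/1768&99/646&39/230\\
\lambda&3/25&19/91&13/51&109/385\\
L\ge&0.0152&0.049&0.075&0.094\\
\lambda^2\le&0.0144&0.044&0.065&0.081
\end{array}
\]
For $t\ge13$ we have
\[
\frac{64}{15}\,w_4=\frac{(1-\frac4{t^2})(1-\frac9{t^2})}{(1+\frac3{2t})(1+\frac1t)(1-\frac1{4t^2})}
\ge1-\frac5{2t}-\frac{13}{t^2}\ge1-\frac7{2t},
\]
while $\lambda=\frac25\bigl(1-\frac{12t+3}{4t^2-2t}\bigr)\le\frac25(1-\frac3t)$. Therefore
\[
L\ge\frac{25}{128}\Bigl(1-\frac7{2t}\Bigr)\Bigl(1-\frac4t\Bigr)
\ge\frac{25}{128}\cdot\frac{19}{20}\cdot\frac9{10}\Bigl(1-\frac3t\Bigr)^2
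>\frac4{25}\Bigl(1-\frac3t\Bigr)^2\ge\lambda^2.\qedhere
\]
\end{proof}

\section{From ties to the Borda rule}\label{sec:borda}

A \emph{splitting} of $a$ is an expression $a=b+b'$ with $b,b'\in D_k^V$. Its \emph{gap} is $\Sigma b-\Sigma b'$, which has the same parity as $\Sigma a$. A vector in $D_4^V$ can be split into small vectors entry by entry, using
\begin{equation}\label{eq:split}
1=2+(-1),\qquad 2=1+1,\qquad 3=2+1
\end{equation}
and their negatives, with the summands in either order. These contribute $\pm3$, $0$ and $\pm1$ to the gap, and we are free to choose the signs. In particular, a small balanced vector has an even number of odd entries, so it splits into two small balanced vectors.

\subsection{Small balanced vectors}

\begin{lem}\label{feweven}
If $n\notin\{1,5\}$, then every balanced $a\in D_4^V$ with exactly $\ell$ even entries is a tie.
\end{lem}

\begin{proof}
Let $M=\{v:a(v)\in\{1,-3\}\}$ and $P=V\setminus M$. Negating $a$ if necessary, we may assume that $|M|\le(n-\ell)/2$, or equivalently $|P|-|M|\ge\ell$. Let $\tilde x(I,J)$ be the vector $4\cdot\one_J-\one_I-\one_V$ with its signs reversed on $M$. Then $a=\tilde x(I,J)$ for some $\ell$-set $I\subseteq P$ and some $J$. A vector of this form is balanced exactly when
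\[
|J\cap P|-|J\cap M|=\delta,\qquad\text{where }\delta=\frac{|P|-|M|+\ell}4\ge\frac\ell2.
\]
In particular $\delta$ is an integer. Take two balanced vectors of this form with $I\cap I'=J\cap J'=\emptyset$. Their sum lies in $-\Y$, so it is a tie by Theorem \ref{firstties}.

We have $|P|\ge(n+\ell)/2\ge2\ell$. Equality throughout would give $n=3\ell$ and $\delta=\ell/2$ with $\ell$ odd, which is impossible. So $|P|>2\ell$, and then $2\delta\le(|P|+\ell)/2<|P|$.

If $|P|>2s$, then any $s$-subset of $P$ belongs to a cyclic sequence of $2s+1$ such subsets in which consecutive terms are disjoint: take successive arcs of a cycle on $2s+1$ points. Now let $I',J'\subseteq P$ have sizes $\ell$ and $\delta$. Running their two sequences together for $(2\ell+1)(2\delta+1)$ steps, Lemma \ref{oddcycle} shows that $\tilde x(I',J')$ is a tie.

Finally, $|P\setminus J|\ge|P|-|M|-\delta=3\delta-\ell\ge\delta$. So we can choose $I'$ disjoint from $I$ and $J'$ disjoint from $J$, and $a$ is a tie too.
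\end{proof}

\begin{lem}\label{smallties}
If $(k,n)\ne(4,5)$, then every small balanced vector is a tie.
\end{lem}

\begin{proof}
There is nothing to prove for $n=1$. Suppose first that $n\notin\{1,5\}$. Let $a$ be small and balanced, with even set $I$ and odd set $O$. Then $|O|$ is even and $|I|\equiv\ell\pmod2$. Let $\mathcal K$ be the set of small balanced vectors with even set $I$. It is closed under negation, so if $f$ is constant on $\mathcal K$ then $a$ is a tie.

Suppose that $a',a''\in\mathcal K$ agree on an $\ell$-set $R\subseteq O$. We claim that $f(a')=f(a'')$. There is a small balanced $b$ which equals $-a'$ on $R$, is odd on $I$, and is even on $O\setminus R$. For $\ell=0$, fill $I$ and $O$ with cancelling pairs. For $\ell$ odd, cancelling pairs leave one entry $\pm1$ and one entry $\pm2$, which can supply the required sum $\pm1$ or $\pm3$. Now $a'-b$ and $a''-b$ are balanced vectors in $D_4^V$ with even set $R$. They are ties by Lemma \ref{feweven}, so $f(a')=f(b)=f(a'')$. This proves the claim, and settles the case $\ell=0$.

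Let $\ell$ be odd and $|O|\ge\ell+3$. Call a pattern of signs on $O$ central if its sum is $\pm2$. Each central pattern extends to a member of $\mathcal K$, and any $\ell$ signs extend to a central pattern. Moreover, any two central patterns are joined by a chain of central patterns in which each step changes two signs. By the claim, $f$ is constant on $\mathcal K$.

If $\ell$ is odd and $|O|\le\ell+1$, split $a$ into two small balanced vectors. Their even sets have odd sizes and partition $O$. So each vector either has exactly $\ell$ even entries, or has one even entry while $\ell=3$. In the first case it is a tie by Lemma \ref{feweven}. In the second it has $n-1\ge8$ odd entries, and is a tie by the previous paragraph.

It remains to treat $n=5$ and $k\ge5$. Number the voters $1,\dots,5$, and let $q_v$ have entry $4$ at $v$ and $-1$ elsewhere. By EI these five vectors have the same result. So do the partial sums $q_1+q_2$, $q_1+q_2+q_3$ and $q_1+\dots+q_4=-q_5$, which all lie in $D_5^V$. Hence every $q_v$ is a tie, as is $q_u+q_v$ for $u\ne v$.

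Let $b=(1,1,2,-2,-2)$. Consecutive terms in the sequence
\[
2b=(2,2,4,-4,-4),\quad(-1,4,1,-2,-2),\quad(2,2,-1,1,-4),\quad(-1,-1,1,3,-2)
\]
differ by ties $\pm(q_u+q_v)$, so the last term has result $f(b)$. Exchanging the last two voters in this argument, so does $(-1,-1,1,-2,3)$. Their sum $(-2,-2,2,1,1)$ therefore has result $f(b)$, and adding $b$ gives $f(q_3)=f(b)$. Thus $b$ is a tie, and likewise so is each rearrangement of $b$.

Up to sign and order, the only other small balanced vector is $(2,1,-1,-1,-1)$. Take three rearrangements with the entry $1$ in the same place and the entry $2$ in different places. Their pairwise sums are rearrangements of $b$, so Lemma \ref{oddcycle} applies.
\end{proof}

\subsection{All vectors}

From now on $(k,n)\ne(4,5)$.

\begin{lem}\label{splitting}
Let $a\in D_4^V$. If at least two entries of $a$ are $\pm3$, then $a$ splits into small vectors with gap at most $1$ in absolute value. If exactly one is, the same holds with gap at most $2$.
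\end{lem}

\begin{proof}
Use (\ref{eq:split}). The entries $\pm1$ can be made to contribute $0$ or $3$ in total. Each entry $\pm3$ then changes the gap by one, in whichever direction we choose.
\end{proof}

\begin{lem}\label{allties}
Every balanced $a\in D_4^V$ is a tie.
\end{lem}

\begin{proof}
For $n=3$, every such vector has one even entry, and Lemma \ref{feweven} applies. So let $n\ne3$. By Lemmas \ref{smallties} and \ref{splitting}, the statement holds unless exactly one entry is $\pm3$. We may suppose that this entry is $3$. Then $a$ contains, in some order, one of the blocks
\[
(3,-1,-1,-1),\quad(3,1,-2,-2),\quad(3,1,-2,-1,-1),\quad(3,-1,-2,-2,2).
\]
Indeed, $a$ contains the first if it has no entry $-2$, and the second if it has no entry $-1$. Otherwise it contains $(3,-1,-2)$. The other entries then form a non-empty small balanced vector, which contains $(1,-1)$, $(2,-2)$ or $\pm(2,-1,-1)$. Each possibility supplies one of the blocks.

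The entries outside the block form a small balanced vector $b$, possibly empty. Split it as $b_1+b_2$, with both parts small and balanced. For the first block, the three vectors
\[
(3,-1,-1,-1,b),\qquad(-1,3,-1,-1,-b_1),\qquad(-1,-1,3,-1,-b_2)
\]
have small balanced pairwise sums, so Lemma \ref{oddcycle} applies. For the other blocks we use the following splittings, the first of which appears in \cite{source}:
\begin{align*}
(3,1,-2,-2)&=(2,-2,1,-1)+(1,3,-3,-1),\\
(3,1,-2,-1,-1)&=(2,-2,1,1,-2)+(1,3,-3,-2,1),\\
(3,-1,-2,-2,2)&=(1,-2,1,1,-1)+(2,1,-3,-3,3).
\end{align*}
Appending $b_1$ and $b_2$ writes $a$ as a sum of two balanced vectors, neither of which has exactly one entry $\pm3$. Both are ties.
\end{proof}

\begin{lem}\label{marginone}
The function $f$ is constant on the small vectors of margin $1$.
\end{lem}

\begin{proof}
Let $\mathcal K_I$ be the set of small vectors of margin $1$ with even set $I$. Call two vectors of margin $1$ \emph{linked} if their difference lies in $D_4^V$. Linked vectors have the same result, by Lemma \ref{allties}.

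Let $n$ be even. Then $\mathcal K_I$ is non-empty exactly when $|I|$ is odd. Every member of $\mathcal K_I$ is linked to every member of $\mathcal K_{V\setminus I}$, so $f$ is constant on $\mathcal K_I$. For disjoint sets $I,I'$ of odd size, choose members of $\mathcal K_I$ and $\mathcal K_{I'}$ which each sum to $1$ on $I\cup I'$ and are negatives of one another elsewhere. They are linked. So the constant is the same for all singletons $I$, and hence for all $I$ of odd size.

The case $n=1$ is trivial, so let $n\ge3$ be odd. Now $|I|$ is even. Suppose that $a,a'\in\mathcal K_I$ agree at some $v\notin I$, and that $I\neq\emptyset$ or $a(v)=-1$. Choose a small vector $b$ with $b(v)=-a(v)$, with odd entries summing to $1+a(v)$ on $I$, and with even entries summing to zero elsewhere. It is linked to both $a$ and $a'$, so $f(a)=f(a')$.

For $n\ge5$ this shows that $f$ is constant on $\mathcal K_\emptyset$. Indeed its members have at least two entries $-1$, so exchanging an entry $1$ with an entry $-1$ leaves some entry $-1$ in place. For $n=3$ the set $\mathcal K_\emptyset$ consists of the rearrangements of $(1,1,-1)$, and $f$ is constant on it by EI.

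Finally, take $a\in\mathcal K_I$ with $I\ne\emptyset$, and $v\notin I$. There is some $a'\in\mathcal K_I$ which agrees with $a$ at $v$ and sums to zero on $I$. (If $v$ is the only voter outside $I$, then $a(v)=1$ by reduction modulo $4$.) We have $f(a)=f(a')$. Moreover $a'$ is linked to a member of $\mathcal K_\emptyset$, namely one which equals $-a'$ outside $I$ and sums to $2$ on $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $w$ be the constant in Lemma \ref{marginone}, and call $a$ \emph{correct} if $f(a)=w\sgn(\Sigma a)$. Suppose that $a$ splits into two correct vectors, with gap at most $|\Sigma a|$ in absolute value. Their margins cannot have strictly opposite signs, so $a$ is correct.

We first show that every $a\in D_4^V$ with $\Sigma a\ge0$ is correct, by induction on the margin. Margin $0$ is Lemma \ref{allties}. At each positive margin it suffices to treat small vectors, by Lemma \ref{splitting} and the parity of the gap. Margin $1$ is then Lemma \ref{marginone}. A small vector of positive even margin has a splitting (\ref{eq:split}) with gap $0$, so it is correct by induction.

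Now let $a$ be small, with odd margin at least $3$. If $a$ has an even entry, split that entry using $2=3+(-1)$ to contribute $4$ to the gap, and let the other entries contribute $-3$. Otherwise $a$ has at least three odd entries. Split one using $1=3+(-2)$ to contribute $5$, and let the others contribute $-6$. In both cases the gap is $\pm1$, and the parts lie in $D_4^V$ and have smaller positive margins. This completes the induction. By negation, all of $D_4^V$ is correct.

For the rest of $D_k^V$ we use induction on $j=\max_v|a(v)|\ge4$. Set aside one entry of absolute value $j$. Split the others using (\ref{eq:split}), or as evenly as possible if their absolute value is at least $4$. Each contributes at most $3$ in absolute value, so we can choose the signs to keep the total in $[-3,3]$. The remaining entry can be split into two parts of its own sign, contributing any of $0,\pm2$ if $j$ is even and any of $\pm1,\pm3$ if $j$ is odd. So we can bring the gap into $[-1,1]$, and by parity it is then at most $|\Sigma a|$ in absolute value. All entries of both parts are less than $j$ in absolute value, so $a$ is correct.

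Hence $f(a)=w\sgn(\Sigma a)$ for every $a\in D_k^V$, and $F$ is an unweighted Borda rule.
\end{proof}

\end{document}
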